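\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Lg}{L^1(\gamma)}
\newcommand{\ad}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title{The Riesz--Hardy space of the Ornstein--Uhlenbeck operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma$ be the Gauss measure and $\Ls$ the Ornstein--Uhlenbeck operator. We determine all $f\in\Lg$ such that $\nabla\Ls^{-1/2}f\in\Lg$. For $f$ of integral zero, this holds if and only if $e^{-|x|^2}f$ is in the classical Hardy space and $|x|\Ls^{-1/2}f\in\Lg$. It also holds if and only if $f$ is an $\ell^1$ sum of atoms $\Ls^{1/2}b$, with $b$ supported in an admissible ball. We solve the corresponding problem for the Riesz transforms of every order, and find the exact number of vanishing moments that each of them requires of an atom. Finally, we show that the Riesz--Hardy space has no decomposition into functions supported in admissible balls.
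\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ denote both the density $\pi^{-n/2}e^{-|x|^2}$ on $\R^n$ and the associated probability measure. The Ornstein--Uhlenbeck operator
\[
\Ls=-\tfrac12\Delta+x\cdot\nabla
\]
is self-adjoint on $L^2(\gamma)$. Its Riesz transform of order $k\ge1$ is $R_k=\nabla^k\Ls^{-k/2}$, where negative powers of $\Ls$ are taken to vanish on constants.

The operator $R_1$ is unbounded on $\Lg$, and two kinds of substitute have been studied. The first is the weak type $(1,1)$ inequality \cite{FGS}. It is now known with a constant independent of $n$ \cite{CJLL,GM}, by the method of \cite{OSS}. The second, which is our subject, is to find subspaces of the \emph{Riesz--Hardy space}
\[
H^1_R(\gamma)=\{f\in\Lg: R_1f\in\Lg\},\qquad \|f\|_{H^1_R}=\|f\|_{\Lg}+\|R_1f\|_{\Lg}.
\]

Mauceri and Meda \cite{MM} defined a Hardy space $H^1(\gamma)$ by atoms of integral zero supported in \emph{admissible} balls, those whose radius is at most $\ad(c)=\min(1,1/|c|)$, where $c$ is the centre. With Sj\"ogren \cite{MMS}, they showed that $R_1$ maps it to $\Lg$ exactly when $n=1$. Portal \cite{Portal} proposed a space defined by maximal and square functions; see Remark~\ref{rem:portal}. Bruno \cite{Bruno} required the atoms to be orthogonal to all $u$ with $\Ls u$ constant near their ball, and proved that $R_1$ is bounded from the resulting space $X^1(\gamma)$ to $\Lg$ in every dimension. Berra, Dalmasso and Scotto \cite{BDS} extended this to $R_k$, on smaller spaces $X^k(\gamma)$.

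These results give sufficient conditions. We give necessary and sufficient ones. Write $\jp x=(1+|x|^2)^{1/2}$, and let $Y^k(\gamma)$ be the atomic space whose atoms are the functions $a=\Ls^{k/2}b$, where $b$ is supported in an admissible ball $B$ and $\|a\|_{L^2(\gamma)}\le\gamma(B)^{-1/2}$.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and let $f\in\Lg$ satisfy $\int f\dd\gamma=0$. Consider the conditions
\begin{itemize}
\item[\rm(i)] $R_kf\in\Lg$;
\item[\rm(ii)] $\gamma f\in H^1(\R^n)$ and $\jp x^k\Ls^{-k/2}f\in\Lg$;
\item[\rm(iii)] $f\in Y^k(\gamma)$.
\end{itemize}
If $k$ is odd, they are equivalent, and
\[
\|f\|_{\Lg}+\|R_kf\|_{\Lg}\approx\|\gamma f\|_{H^1(\R^n)}+\|\jp x^k\Ls^{-k/2}f\|_{\Lg}\approx\|f\|_{Y^k}.
\]
If $k$ is even, {\rm(ii)} and {\rm(iii)} are equivalent, with equivalent norms, and $R_k$ is bounded from $Y^k(\gamma)$ to $\Lg$. For every $k$, {\rm(i)} holds if and only if
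\[
\jp x^k\Ls^{-k/2}f\in\Lg\quad\text{and}\quad \nabla^k(-\Delta)^{-k/2}(\gamma f)\in L^1(\R^n).
\]
\end{theorem}

Thus $H^1_R(\gamma)=\C\oplus Y^1(\gamma)$: this is the largest subspace of $\Lg$ that $R_1$ maps into $\Lg$. We shall see that
\[
X^1(\gamma)\subseteq Y^2(\gamma)\subsetneq Y^1(\gamma),\qquad X^k(\gamma)\subseteq Y^{2k}(\gamma)\subsetneq Y^k(\gamma).
\]
Hence Theorem~\ref{thm:main} strictly improves the results of \cite{Bruno,BDS} just described. It also shows that $X^k(\gamma)$ is an endpoint space for all orders up to $2k$. For even $k$, (i) does not imply (ii); see Remark~\ref{rem:even}.

The atoms of $X^k(\gamma)$ satisfy infinitely many cancellation conditions when $n\ge2$. In fact finitely many suffice, and we can count them. An \emph{$N$-atom} is a function $a$ supported in an admissible ball $B$, with $\|a\|_{L^2(\gamma)}\le\gamma(B)^{-1/2}$, and orthogonal in $L^2(\gamma)$ to the polynomials of degree at most $N$. Let $H^1_N(\gamma)$ be the corresponding atomic space, so that $H^1(\gamma)=\C\oplus H^1_0(\gamma)$.

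\begin{theorem}\label{thm:moments}
Let $k\ge1$ and $N\ge0$. Then $R_k$ is bounded from $H^1_N(\gamma)$ to $\Lg$ if and only if
\[
N\ge k\quad(n\ge2),\qquad\qquad 2N+2\ge k\quad(n=1).
\]
Moreover, for every $0$-atom $a$ whose ball has centre $c$,
\begin{equation}\label{eq:exact}
1+\|R_1a\|_{\Lg}\approx1+\log(2+|c|)\,\Big|c\wedge\int y\,a(y)\dd\gamma(y)\Big|.
\end{equation}
\end{theorem}

The case $k=1$, $N=0$ of the first assertion is the theorem of \cite{MMS}.

The atoms of $Y^1(\gamma)$ need not have compact support, and one may hope to replace them by atoms supported in admissible balls. This is impossible. Given $\omega:[0,\infty)\to(0,\infty)$, call $H^1_R(\gamma)$ \emph{$\omega$-localizable} if each of its elements is a sum $\sum_if_i$ with $\sum_i\|f_i\|_{H^1_R}<\infty$ and $\supp f_i\subseteq\bar B(c_i,\omega(|c_i|))$ for some points $c_i$.

\begin{theorem}\label{thm:local}
If $\omega$ is locally bounded and $\omega(s)=o(s)$ as $s\to\infty$, then $H^1_R(\gamma)$ is not $\omega$-localizable. It is $\omega$-localizable if $\omega(s)=2+\eps s$, for any $\eps>0$.
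\end{theorem}

The closest analogue of Theorems~\ref{thm:main} and~\ref{thm:local} is due to Martini, Meda, Vallarino and Veronelli \cite{MaMV,MMVV}. On manifolds with bounded geometry and spectral gap, they identify the Riesz--Hardy space with a Hardy space ``of order $1/2$'', and they rule out an atomic decomposition on rank one symmetric spaces. The idea of looking for a space of half order, and the use of an $L^1$ Sobolev inequality, are theirs. Their hypotheses exclude the Gauss space, where the local scale shrinks at infinity and the drift is unbounded. For the Laplacian with constant drift, Bui and Ly \cite{BL} study the cancellation that Riesz transforms require of atoms. They use functions $\Ls^{1/2}\varphi$, as we do in Section~\ref{sec:local}, to show that their atomic space is not characterized by Riesz transforms.

The next subsection collects notation and preliminary facts. Theorems~\ref{thm:main}, \ref{thm:moments} and~\ref{thm:local} are proved in Sections~\ref{sec:Y}, \ref{sec:moments} and~\ref{sec:local} respectively.

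\subsection{Integral kernels and fractional powers}
The norm $\|\cdot\|_p$ always refers to Lebesgue measure, and $\Pi_0f=f-\int f\dd\gamma$. Multiplication by $\gamma$ is an isometry from $\Lg$ onto $L^1(\R^n)$. It transforms $\Ls$ into
\[
A=\Lambda^2-D,\qquad\text{where}\quad\Lambda=(-\Delta/2)^{1/2},\quad Dv=\dv(xv).
\]
We put $A^sv=\gamma\Ls^s(v/\gamma)$, $T_t=e^{-tA}$ and $U_t=e^{-t\Lambda^2}$. Let $G_\sigma(x)=(\pi\sigma)^{-n/2}e^{-|x|^2/\sigma}$ and $\sigma_t=1-e^{-2t}$. Then $U_t$ is convolution with $G_{2t}$. With $K_t(x,y)=G_{\sigma_t}(x-e^{-t}y)$, Mehler's formula reads
\[
T_tg(x)=\int K_t(x,y)g(y)\dd y,\qquad e^{-t\Ls}\phi(y)=\int K_t(x,y)\phi(x)\dd x .
\]
Since $\sigma_t\le1$ and $\jp{x+z}^p\lesssim\jp x^p\jp z^{|p|}$, for every $i\ge0$ and $p\in\R$ we have
\begin{equation}\label{eq:kernel}
\int\jp x^p\Big(\sigma_t^{i/2}|\nabla_x^iK_t(x,y)|+(e^{2t}-1)^{i/2}|\nabla_y^iK_t(x,y)|\Big)\dd x\lesssim\jp{e^{-t}y}^p .
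\end{equation}
In particular, if $p\ge0$, then $T_t$ is uniformly bounded on $L^1(\jp x^p\dd x)$, and so is $e^{-t\Ls}$ on $\jp x^pL^\infty$. We shall use the formula
\begin{equation}\label{eq:sqrt}
\Ls^{1/2}\phi=\frac1{2\sqrt\pi}\int_0^\infty(\phi-e^{-t\Ls}\phi)\,\frac{\mathrm dt}{t^{3/2}} .
\end{equation}
In any of these norms for which the semigroup is uniformly bounded, it gives
\begin{equation}\label{eq:interp}
\|\Ls^{1/2}\phi\|\lesssim\|\phi\|^{1/2}\|\Ls\phi\|^{1/2}.
\end{equation}
The same holds for $A$ and $\Lambda^2$ in place of $\Ls$. Thus $\Ls^{k/2}\phi$ is bounded for every Schwartz function $\phi$.

\begin{definition}\label{def:powers}
For $u,f\in\Lg$ we write $\Ls^{k/2}u=f$ if
\begin{equation}\label{eq:weak}
\int u\,\Ls^{k/2}\phi\dd\gamma=\int f\phi\dd\gamma\qquad\forall\phi\in C_c^\infty .
\end{equation}
If $\Ls^{k/2}u=\Pi_0f$ and $\int u\dd\gamma=0$, we write $u=\Ls^{-k/2}f$ and $R_kf=\nabla^ku$. A condition on $\Ls^{-k/2}f$ or $R_kf$ is understood to include the existence of $u$.
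\end{definition}

On $L^2(\gamma)$ this agrees with the spectral definition. For $k=1$ one can also define $R_1f$ as a distribution for every $f\in\Lg$. Proposition~\ref{prop:distr} shows that this gives the same space $H^1_R(\gamma)$.

By truncation, \eqref{eq:sqrt} and dominated convergence, \eqref{eq:weak} extends to Schwartz functions and to $\phi=1$. For $\tau>0$ set
\[
\kappa_\tau(t)=\frac1{\Gamma(k/2)}\sum_{i=0}^k(-1)^i\binom ki(t-i\tau)_+^{k/2-1}.
\]
Its Laplace transform is $\lambda^{-k/2}(1-e^{-\tau\lambda})^k$. Being a $k$-th difference, it satisfies $|\kappa_\tau(t)|\lesssim\tau^kt^{-1-k/2}$ for $t\ge2k\tau$. Apply \eqref{eq:weak} to the Schwartz function $e^{-t\Ls}\phi$ and integrate against $\kappa_\tau$. With $w=\gamma u$ and $g=\gamma f$ we obtain
\begin{equation}\label{eq:identity}
(I-T_\tau)^kw=\int_0^\infty\kappa_\tau(t)\,T_tg\dd t .
\end{equation}
Letting $\tau\to\infty$ when $g=0$ shows that $\Ls^{-k/2}f$ is unique.

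We use the following facts about $H^1=H^1(\R^n)$; see \cite{FS} and \cite[Ch.~III]{Stein}. It consists of the $h\in L^1$ with $\nabla\Lambda^{-1}h\in L^1$, and we give it the norm $\|h\|_1+\|\nabla\Lambda^{-1}h\|_1$. The operators $S_\alpha=\partial^\alpha\Lambda^{-|\alpha|}$ are bounded on it. For any fixed $N\ge0$, it is the atomic space generated by the functions $a$ supported in a ball $B$, with $\|a\|_2\le|B|^{-1/2}$ and vanishing moments up to order $N$. Since $T_t$ is a normalized dilation followed by convolution with a probability density, it is a contraction on $H^1$.

Unless otherwise stated, the constants implicit in $\lesssim$ and $\approx$ depend only on $n$ and on fixed exponents such as $k$ and $N$.

\section{The Hardy spaces $Y^k(\gamma)$}\label{sec:Y}

The main step towards Theorem~\ref{thm:main} is Proposition~\ref{prop:compare}. It says that, under the weight condition in (ii), the operators $A^{k/2}$ and $\Lambda^k$ agree on $\gamma\Ls^{-k/2}f$ up to an element of $H^1$. The rest is then Euclidean. The use of $(I-T_\tau)^k$ is a familiar device in Calder\'on--Zygmund theory for semigroups \cite{Auscher}, and the blocks defined below are atoms of Hardy--Sobolev spaces in the spirit of \cite{Strichartz}.

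\begin{definition}
A \emph{$Y^k$-atom} is a function $a=\Ls^{k/2}b$, where $b$ is in the $L^2(\gamma)$-domain of $\Ls^{k/2}$, $\supp b\subseteq\bar B$ for an admissible ball $B$, and $\|a\|_{L^2(\gamma)}\le\gamma(B)^{-1/2}$. The space $Y^k(\gamma)$ consists of the sums $f=\sum_i\lambda_ia_i$ of such atoms with $(\lambda_i)\in\ell^1$, and $\|f\|_{Y^k}$ is the infimum of $\sum_i|\lambda_i|$.
\end{definition}

If $a$ is an $X^k$-atom with ball $B$, then $\|a\|_{L^2(\gamma)}\le\gamma(B)^{-1/2}$, $\int a\dd\gamma=0$ and $\supp\Ls^{-k}a\subseteq\bar B$, by \cite[Proposition 2.5]{Bruno} and \cite[Sections 3 and 4]{BDS}. So $a$ is a $Y^{2k}$-atom, and $X^k(\gamma)\subseteq Y^{2k}(\gamma)$.

A \emph{block} is a function $w\in W^{k,2}(\R^n)$ supported in a closed ball $\bar B$, with $\|\nabla^kw\|_2\le|B|^{-1/2}$. It is \emph{admissible} if $B$ is. If $B$ has radius $r$, Poincar\'e's inequality gives $\|\nabla^iw\|_2\lesssim r^{k-i}\|\nabla^kw\|_2$, and so $\|\nabla^iw\|_1\lesssim r^{k-i}$, for $i\le k$. On an admissible ball $\jp x\lesssim1/r$, so admissible blocks satisfy $\|\jp x^kw\|_1\lesssim1$.

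\begin{lemma}\label{lem:atoms}
Up to bounded factors, the $Y^k$-atoms are the functions $\Ls^{k/2}(w/\gamma)$ with $w$ an admissible block. They are uniformly bounded in $\Lg$.
\end{lemma}

\begin{proof}
If $b_q$ is the component of $b$ in the eigenspace of $\Ls$ with eigenvalue $q$, then $\|\nabla^ib\|_{L^2(\gamma)}^2=2^i\sum_qq(q-1)\cdots(q-i+1)\|b_q\|^2_{L^2(\gamma)}$. Hence $\|\Ls^{k/2}b\|_{L^2(\gamma)}\approx\sum_{i=1}^k\|\nabla^ib\|_{L^2(\gamma)}$. On an admissible ball $B=B(c,r)$ we have $|\nabla^i(\gamma^{\pm1})|\lesssim r^{-i}\gamma(c)^{\pm1}$. For $b$ supported in $\bar B$, Leibniz's rule and Poincar\'e's inequality therefore give
\[
\gamma(B)^{1/2}\|\Ls^{k/2}b\|_{L^2(\gamma)}\approx|B|^{1/2}\|\nabla^k(\gamma b)\|_2 .
\]
This proves the first assertion.

Let $a$ be an atom and $w=\gamma b$. By the Cauchy--Schwarz inequality, $\|a\|_{L^1(2B,\gamma)}\lesssim1$. If $k$ is even, $a$ vanishes outside $2B$. If $k$ is odd, then $\gamma a=A^{1/2}v$, where $v=A^{(k-1)/2}w$ is supported in $\bar B$ and $\|v\|_1\lesssim r$. For $y\in B$ and $t\le r^2$, Chebyshev's inequality gives
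\[
\int_{(2B)^c}K_t(x,y)\dd x\lesssim r^{-2}(t+t^2|y|^2)\lesssim t/r^2 .
\]
By \eqref{eq:sqrt}, $\|\gamma a\|_{L^1((2B)^c)}\lesssim r\int_0^\infty\min(1,t/r^2)\,t^{-3/2}\dd t\lesssim1$.
\end{proof}

\subsection{A weighted inequality}
The weight in (ii) comes from the following Hardy inequality.

\begin{lemma}\label{lem:hardy}
If $1\le m\le k$ and $u=\Ls^{-k/2}f$, then
\[
\|\jp x^ku\|_{\Lg}\lesssim\|\jp x^{k-m}\nabla^mu\|_{\Lg}+\|f\|_{\Lg}.
\]
\end{lemma}

\begin{proof}
For $p\ge0$ and $r\ge1/2$ we have $\int_r^\infty s^{p+n}e^{-s^2}\dd s\lesssim r^{p+n-1}e^{-r^2}$. Integrating $\nabla v$ along rays issuing from the annulus $1/2<|x|<1$, we get
\begin{equation}\label{eq:hardy}
\|\jp x^{p+1}v\|_{\Lg}\lesssim\|\jp x^p\nabla v\|_{\Lg}+\|v\|_{L^1(B(0,1))},\qquad v\in W^{1,1}_{\rm loc}.
\end{equation}
Iterate this and use Poincar\'e's inequality on $B(0,1)$. We find a polynomial $P$ of degree less than $m$ such that
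\[
\|\jp x^k(u-P)\|_{\Lg}\lesssim\|\jp x^{k-m}\nabla^mu\|_{\Lg}.
\]
Now $\int P\dd\gamma=-\int(u-P)\dd\gamma$, and for $\phi\in C_c^\infty$
\[
\int\phi\,\Ls^{k/2}P\dd\gamma=\int\phi\,\Pi_0f\dd\gamma-\int(u-P)\Ls^{k/2}\phi\dd\gamma .
\]
Finitely many of these functionals separate the polynomials of degree less than $m$. So the coefficients of $P$ are $\lesssim\|f\|_{\Lg}+\|u-P\|_{\Lg}$.
\end{proof}

\subsection{Comparison with the Laplacian}
In this subsection $\Ls^{k/2}u=f$, $w=\gamma u$, $g=\gamma f$, and we assume that
\[
E:=\|g\|_1+\|\jp x^kw\|_1<\infty .
\]
We write $\|v\|_{r,q}=\sum_{i=0}^qr^i\|\nabla^iv\|_1$. Fix a smooth partition of unity $(\chi_j)_{j\ge0}$, with uniformly bounded derivatives, such that $2^{j-1}\le\jp x\le2^{j+1}$ on $\supp\chi_j$.

\begin{lemma}\label{lem:pieces}
There are numbers $E_j\ge0$ and smooth functions $v_{j,l}$, $l\ge j\ge0$, with $\supp v_{j,l}\subseteq\supp\chi_j$, such that
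\[
w=\sum_{j,l}v_{j,l}\ \text{ in }L^1,\qquad\|v_{j,l}\|_{2^{-l},k+1}\lesssim2^{-lk}E_j,\qquad\sum_jE_j\lesssim E .
\]
\end{lemma}

\begin{proof}
Fix $j$, let $\tau=4^{-j}$, and define
\begin{align*}
v_{j,j}&=\chi_j\big[w-(I-T_\tau)^kw\big]+\chi_j\int_\tau^\infty\kappa_\tau(t)T_tg\dd t,\\
v_{j,l}&=\chi_j\int_{4^{-l}}^{4^{1-l}}\kappa_\tau(t)T_tg\dd t\qquad(l>j).
\end{align*}
By \eqref{eq:identity}, $\sum_lv_{j,l}=\chi_jw$. Put $\theta_j(y)=\min(2^{-j}\jp y,\,2^j/\jp y)^{k+1}$. On $\supp\chi_j$ we have $(2^{-j}\jp x)^{\pm(k+1)}\approx1$, and $\jp{e^{-t}y}\approx\jp y$ for $t\le2k$. So \eqref{eq:kernel}, with $p=\pm(k+1)$ and $p=0$, gives for $0<r\le1$
\[
\|\chi_jT_th\|_{r,k+1}\lesssim
\begin{cases}
\|\theta_jh\|_1&\text{if }r^2\le t\le2k,\\
\|h\|_1&\text{if }t\ge2k.
\end{cases}
\]
The function $w-(I-T_\tau)^kw$ is a linear combination of $T_\tau w,\dots,T_{k\tau}w$. Moreover
\[
\int_{4^{-l}}^{4^{1-l}}|\kappa_\tau|\lesssim2^{-lk}\quad(l>j),\qquad\int_\tau^\infty|\kappa_\tau|\lesssim2^{-jk},\qquad\int_{2k}^\infty|\kappa_\tau|\lesssim4^{-jk}.
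\]
The bound on $v_{j,l}$ follows with
\[
E_j=\|\theta_jg\|_1+2^{jk}\|\theta_jw\|_1+2^{-jk}\|g\|_1 .
\]
Finally, $\sum_j\theta_j\lesssim1$ and $\sum_j2^{jk}\theta_j(y)\lesssim\jp y^k$.
\end{proof}

\begin{lemma}\label{lem:euclid}
For $v\in C_c^\infty$ and $r,t>0$,
\begin{gather}
\|\nabla v\|_{H^1}+\|\Lambda v\|_{H^1}\lesssim r^{-1}\|v\|_{r,2},\label{eq:H1a}\\
\|T_tv-U_tv\|_{H^1}\lesssim\int\log(1+\sqrt t\,\jp y)\,|v(y)|\dd y .\label{eq:H1b}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:interp} and Taylor's formula, $\|\Lambda v\|_1+\|\nabla v\|_1\lesssim r^{-1}\|v\|_{r,2}$. The left side is $\|\Lambda v\|_{H^1}$, and $\nabla\Lambda^{-1}$ is bounded on $H^1$. This proves \eqref{eq:H1a}.

By scaling, $\|\partial_\sigma G_\sigma\|_{H^1}\lesssim\sigma^{-1}$ and $\|\nabla G_\sigma\|_{H^1}\lesssim\sigma^{-1/2}$. Let $d=|y-e^{-t}y|\le t|y|$ and $s=2t+d^2$. We pass from $G_{\sigma_t}(\cdot-e^{-t}y)$ to $G_{2t}(\cdot-y)$ by raising $\sigma_t$ to $s$, moving the centre to $y$, and lowering $s$ to $2t$. The $H^1$ norm of the difference is thus
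\[
\lesssim\log\frac s{\sigma_t}+\frac d{\sqrt s}+\log\frac s{2t}.
\]
Here $s/(2t)\le1+t|y|^2$, $2t/\sigma_t\le1+2t$ and $d/\sqrt s\le\min(1,\sqrt t|y|)$. Integration against $|v(y)|$ gives \eqref{eq:H1b}.
\end{proof}

\begin{lemma}\label{lem:bump}
Let $\rho\ge1$ and $0<r\le1/\rho$. If $v$ is smooth and supported where $\jp x\le2\rho$, then
\[
\|(A^{k/2}-\Lambda^k)v\|_{H^1}\lesssim r^{-k}(r\rho)^{1/2}\|v\|_{r,k+1}.
\]
\end{lemma}

\begin{proof}
For all functions with such a support,
\begin{equation}\label{eq:orders}
\|xv\|_{r,q}\lesssim\rho\|v\|_{r,q},\qquad\|\nabla v\|_{r,q}\lesssim r^{-1}\|v\|_{r,q+1}.
\end{equation}

\textbf{1.} Let $k=1$. By \eqref{eq:H1a}, $\|Dv\|_{H^1}\lesssim(\rho/r)\|v\|_{r,2}$. Since
\[
T_tv-U_tv=\int_0^t\big[T_sDv+(U_s-T_s)\Lambda^2v\big]\dd s,
\]
\eqref{eq:H1b} gives $\|T_tv-U_tv\|_{H^1}\lesssim t(\rho/r)\|v\|_{r,2}$ for $t\le r^2$. For all $t$, \eqref{eq:H1b} also gives $\|T_tv-U_tv\|_{H^1}\lesssim t^{1/4}\rho^{1/2}\|v\|_1$. Splitting the integral in \eqref{eq:sqrt} at $t=r^2$, we obtain
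\[
\|(A^{1/2}-\Lambda)v\|_{H^1}\lesssim\big(\rho+(\rho/r)^{1/2}\big)\|v\|_{r,2}\lesssim r^{-1}(r\rho)^{1/2}\|v\|_{r,2}.
\]

\textbf{2.} Let $k=2m$. The operator $A^m-\Lambda^{2m}$ is a linear combination of products of $m$ factors $\Lambda^2$ or $D$, at least one of which is $D$. Both $\Lambda^2$ and $D$ are in divergence form. Hence $(A^m-\Lambda^{2m})v=\dv V$, where by \eqref{eq:orders}
\begin{equation}\label{eq:V}
\|V\|_{r,q}\lesssim r^{1-2m}(r\rho)\|v\|_{r,q+2m-2}.
\end{equation}
Now apply \eqref{eq:H1a} to $V$.

\textbf{3.} Let $k=2m+1\ge3$. With the same $V$,
\[
(A^{k/2}-\Lambda^k)v=(A^{1/2}-\Lambda)A^mv+\Lambda\dv V .
\]
Since $\|A^mv\|_{r,2}\lesssim r^{-2m}\|v\|_{r,k+1}$, Step 1 bounds the first term. By \eqref{eq:H1a}, the second has $H^1$ norm $\lesssim r^{-2}\|V\|_{r,3}$, and we conclude by \eqref{eq:V}.
\end{proof}

\begin{proposition}\label{prop:compare}
We have $\|\Lambda^kw-g\|_{H^1}\lesssim E$. Moreover,
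\begin{equation}\label{eq:transfer}
\|\gamma\,\partial^\alpha u-S_\alpha g\|_1\lesssim E\qquad\text{for }|\alpha|=k .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:bump} to $v_{j,l}$, with $\rho=2^j$ and $r=2^{-l}$. This gives
\[
\sum_{j,l}\|(\Lambda^k-A^{k/2})v_{j,l}\|_{H^1}\lesssim\sum_{j}\sum_{l\ge j}2^{(j-l)/2}E_j\lesssim E .
\]
For $\phi\in C_c^\infty$ the functions $\Lambda^k\phi$ and $\Ls^{k/2}\phi$ are bounded. By \eqref{eq:weak}, the series $\sum(\Lambda^k-A^{k/2})v_{j,l}$ therefore converges to $\Lambda^kw-g$ as a distribution. This proves the first assertion. Since $\partial^\alpha w=S_\alpha\Lambda^kw$, it follows that $\|\partial^\alpha w-S_\alpha g\|_1\lesssim E$.

Next, $\gamma\,\partial^\alpha u=(\partial+2x)^\alpha w$, so that $|\gamma\,\partial^\alpha u-\partial^\alpha w|\lesssim\sum_{i<k}\jp x^{k-i}|\nabla^iw|$. For $i<k$, Lemma~\ref{lem:pieces} gives
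\[
\|\jp x^{k-i}\nabla^iw\|_1\lesssim\sum_j\sum_{l\ge j}2^{(j-l)(k-i)}E_j\lesssim E .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We write $g=\gamma f$, $u=\Ls^{-k/2}f$ and $w=\gamma u$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{1.} \emph{Condition} (i). By Lemma~\ref{lem:hardy} with $m=k$, (i) implies $E\lesssim\|f\|_{\Lg}+\|R_kf\|_{\Lg}$. If $E<\infty$, then \eqref{eq:transfer} shows that (i) holds if and only if $S_\alpha g\in L^1$ for all $|\alpha|=k$. This is the last assertion of the theorem. It also shows that (ii) implies (i), with the norm estimate.

If $k$ is odd, $\xi_j/|\xi|=\xi_j|\xi|^{k-1}/|\xi|^k$ is a linear combination of the symbols of the $S_\alpha$, $|\alpha|=k$. So (i) implies $g\in H^1$, and hence (ii), again with the norm estimate.

\textbf{2.} (iii) \emph{implies} (ii). Let $a=\Ls^{k/2}b$ be an atom. By Lemma~\ref{lem:atoms}, the quantity $E$ associated with $b$ and $a$ is $\lesssim1$. For $|\alpha|=k$, the function $\partial^\alpha(\gamma b)$ is a bounded multiple of an atom of $H^1$. Expanding $|\xi|^{2k}$, we see that $\Lambda^k$ is a linear combination of the operators $S_\alpha\partial^\alpha$, $|\alpha|=k$. Hence $\|\Lambda^k(\gamma b)\|_{H^1}\lesssim1$, and Proposition~\ref{prop:compare} gives $\|\gamma a\|_{H^1}\lesssim1$. Also $\Ls^{-k/2}a=\Pi_0b$ and $\|\jp x^k\Pi_0b\|_{\Lg}\lesssim1$. Since \eqref{eq:weak} is preserved by limits in $\Lg$, we may sum over atoms.

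\textbf{3.} (ii) \emph{implies} (iii). Suppose that $\|g\|_{H^1}+\|\jp x^kw\|_1\le1$. Then $\|\Lambda^kw\|_{H^1}\lesssim1$ by Proposition~\ref{prop:compare}. Decompose $\Lambda^kw$ into Euclidean atoms with vanishing moments up to order $k$.

Let $h$ be such an atom, and assume by translation and scaling that its ball is $B(0,1)$. Since $|\widehat h(\xi)|\lesssim|\xi|^{k+1}$, we have $\|\Lambda^{-k}h\|_{W^{k,2}}\lesssim1$. For $|x|\ge2$, Taylor's formula gives
\[
|\nabla^i\Lambda^{-k}h(x)|\lesssim\int_0^\infty t^{k/2-1}\,t^{-(n+i+k+1)/2}e^{-|x|^2/(16t)}\dd t\lesssim|x|^{-n-i-1}.
\]
A dyadic partition of unity thus writes $\Lambda^{-k}h$ as a sum of blocks, with balls $B(0,2^{q+3})$ and coefficients $O(2^{-q})$, $q\ge0$. Since $\partial^\alpha w=S_\alpha\Lambda^kw$, there are blocks $w_i$, with balls $B_i$, such that
\[
\nabla^kw=\sum_i\mu_i\nabla^kw_i\ \text{ in }L^1,\qquad\sum_i|\mu_i|\lesssim1 .
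\]
Let $w'$ be the sum of the $\mu_iw_i$ with $B_i$ admissible, and let $w''=w-w'$. Then $\|\jp x^kw''\|_1\lesssim1$, and $\nabla^kw''$ is the sum of the $\mu_i\nabla^kw_i$ with $B_i$ not admissible. It remains to decompose $w''$.

The function $\ad$ is $1$-Lipschitz, and $\ad(x)\approx\ad(z)$ when $|x-z|\le1$. So there is a covering of $\R^n$ by balls $Q_\nu=B(z_\nu,r_\nu)$, $r_\nu=\ad(z_\nu)$, with bounded overlap, and a subordinate partition of unity with $|\nabla^i\eta_\nu|\lesssim r_\nu^{-i}$. Suppose that $B_i$ is not admissible and that $x\in Q_\nu\cap B_i$. Then $r_\nu\approx\ad(x)\le2r_{B_i}$, so $Q_\nu$ lies in a fixed dilate of $B_i$. The balls $Q_\nu$ that meet $B_i$ therefore have total measure $\lesssim|B_i|$, and the Cauchy--Schwarz inequality gives $\sum_\nu|Q_\nu|^{1/2}\|\nabla^kw_i\|_{L^2(Q_\nu)}\lesssim1$. Hence
\[
\sum_\nu|Q_\nu|^{1/2}\|\nabla^kw''\|_{L^2(Q_\nu)}\lesssim1 .
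\]
On the unit ball, $\|\nabla^kv\|_{L^2}+\|v\|_{L^1}$ is equivalent to the $W^{k,2}$ norm. By scaling,
\[
|Q_\nu|^{1/2}\|\nabla^k(\eta_\nu w'')\|_2\lesssim|Q_\nu|^{1/2}\|\nabla^kw''\|_{L^2(Q_\nu)}+r_\nu^{-k}\|w''\|_{L^1(Q_\nu)}.
\]
As $r_\nu^{-1}\approx\jp x$ on $Q_\nu$, the sum over $\nu$ of the right side is $\lesssim1$.

We have written $w=w'+\sum_\nu\eta_\nu w''$ as a series of admissible blocks whose coefficients have $\ell^1$ norm $\lesssim1$. By Lemma~\ref{lem:atoms}, the corresponding series of atoms converges in $\Lg$. By \eqref{eq:weak}, its sum is $f$.
\end{proof}

\begin{remark}\label{rem:even}
Let $k$ be even. Take $h\ge0$ integrable on $\R$ but not in $L\log L$ near $0$, a $k$-fold primitive $F$ of $h$, and $0\le\eta\in C_c^\infty(\R^n)$ equal to $1$ near $0$. Then $f=\Ls^{k/2}(\eta F(x_1))$ satisfies (i), and differs from $(-1/2)^{k/2}\eta\,h(x_1)$ by a bounded function. An $H^1$ function that is bounded below is locally in $L\log L$ \cite[Ch.~III, \S5]{Stein}. So (ii) fails.
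\end{remark}

We now fix some test functions for the rest of the paper. Let $\beta_0\ge0$ be smooth and even on $\R$, of integral $1$, and supported in $|s|<n^{-1/2}$. For $\rho\ge1$ put
\[
\beta(x)=\prod_{i=1}^n\beta_0(x_i),\qquad\beta_\rho(x)=\rho^n\beta\big(\rho(x-\rho e_1)\big).
\]
Then $\beta_\rho$ is supported in the admissible ball $B(\rho e_1,1/\rho)$, and $\rho^{-k}\beta_\rho$ is a fixed multiple of a block. The Hermite polynomial $H_k(x_1)$ is an eigenfunction of $\Ls$ with eigenvalue $k$, so
\begin{equation}\label{eq:hermite}
\Big|\int f\,H_k(x_1)\dd\gamma\Big|\lesssim\|\jp x^k\Ls^{-k/2}f\|_{\Lg},\qquad f\in L^2(\gamma).
\end{equation}

\begin{proposition}\label{prop:nested}
$Y^{k+1}(\gamma)$ is continuously and strictly contained in $Y^k(\gamma)$.
\end{proposition}

\begin{proof}
Let $f\in Y^{k+1}(\gamma)$, and apply Lemma~\ref{lem:pieces} with $k+1$ in place of $k$. By \eqref{eq:interp} and \eqref{eq:orders},
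\[
\|\jp x^kA^{1/2}v_{j,l}\|_1\lesssim2^{jk+l}\|v_{j,l}\|_{2^{-l},2}\lesssim2^{(j-l)k}E_j .
\]
So $\sum A^{1/2}v_{j,l}$ converges in $L^1(\jp x^k\dd x)$, and \eqref{eq:weak} shows that its sum is $\gamma\Ls^{-k/2}f$. The inclusion follows from Theorem~\ref{thm:main}.

The functions $a_\rho=\Ls^{k/2}(\rho^{-k}\beta_\rho/\gamma)$ are bounded in $Y^k(\gamma)$, while $\int a_\rho H_{k+1}(x_1)\dd\gamma\approx\rho$ for large $\rho$. By \eqref{eq:hermite} they are unbounded in $Y^{k+1}(\gamma)$. The inclusion is therefore strict, by the open mapping theorem.
\end{proof}

Finally we check that Definition~\ref{def:powers} loses nothing when $k=1$.

\begin{proposition}\label{prop:distr}
The operator $R_1$ extends from $L^2(\gamma)$ to a continuous map $\widetilde R$ from $\Lg$ to distributions. We have $\widetilde Rf\in\Lg$ if and only if $R_1f\in\Lg$ in the sense of Definition~\ref{def:powers}, and then the two agree.
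\end{proposition}

\begin{proof}
Let $\phi$ be a Schwartz function with $\int\phi\dd\gamma=0$. By \eqref{eq:kernel}, $e^{-t\Ls}\phi(y)=O(\jp{e^{-t}y}^{-1})$. Since $e^{-t\Ls}\phi$ has integral zero and gradient $O(e^{-t})$, it is also $O(e^{-t}\jp y)$. Hence $\Ls^{-1/2}\phi=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-t\Ls}\phi\dd t$ is uniformly bounded by a Schwartz seminorm of $\phi$. With $\nabla^*\Phi=2x\cdot\Phi-\dv\Phi$, we may thus define $\widetilde R$ by
\[
\langle\gamma\widetilde Rf,\Phi\rangle=\int f\,\Ls^{-1/2}\nabla^*\Phi\dd\gamma
\]
for Schwartz vector fields $\Phi$. If $R_1f\in\Lg$, then $\Pi_0f$ is a sum of $Y^1$-atoms. These lie in $L^2(\gamma)$, so $\widetilde Rf=R_1f$.

Conversely, let $\widetilde Rf\in\Lg$. As a limit of gradients, it equals $\nabla u$ for some $u\in W^{1,1}_{\rm loc}$, and $u\in\Lg$ by \eqref{eq:hardy}. Taking $\Phi=\frac12\nabla\phi$, we get $\int u\,\Ls\phi\dd\gamma=\int f\Ls^{1/2}\phi\dd\gamma$ for Schwartz $\phi$. Replace $\phi$ by $e^{-t\Ls}\phi$ and integrate against $(\pi t)^{-1/2}e^{-\eps t}$. The result is
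\[
\int u\,J_\eps\Ls^{1/2}\phi\dd\gamma=\int f\,J_\eps\phi\dd\gamma,\qquad J_\eps=\big(I-\eps(\Ls+\eps)^{-1}\big)^{1/2}.
\]
By the binomial series, the symmetric operator $J_\eps$ has norm at most $2$ on $\Lg$ and on $L^\infty$. As $\eps\to0$ it converges strongly to $\Pi_0$ on $L^2(\gamma)$, hence on $\Lg$. Therefore $\Ls^{1/2}\Pi_0u=\Pi_0f$.
\end{proof}

\begin{remark}\label{rem:portal}
In \cite{Portal} it is stated that $R_1$ maps a space $h^1(\gamma)$ boundedly to $\Lg$. The norm of $h^1(\gamma)$ is equivalent, for a suitable $a>0$, to the $\Lg$ norm of
\[
T^*f(x)=\sup\{|e^{-t^2\Ls}f(z)|:|z-x|<t<a\,\ad(x)\}.
\]
With this definition the statement cannot hold, which is why we do not compare $h^1(\gamma)$ with $Y^1(\gamma)$ as an endpoint space. Indeed, $f_\rho=\beta_\rho/\gamma$ satisfies
\[
\int\partial_1\Ls^{-1/2}f_\rho\dd\gamma=2\int x_1f_\rho\dd\gamma=2\rho .
\]
On the other hand, in the supremum we have $\gamma(z)\approx\gamma(x)$ and $|e^{t^2}z-x|\lesssim t$. So, with $\delta>0$ and the implicit constants depending on $a$,
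\[
\gamma(x)T^*f_\rho(x)\lesssim\sup_{t<a\ad(x)}\int t^{-n}e^{-\delta|x-y|^2/t^2}\beta_\rho(y)\dd y\lesssim\frac{\rho^n}{(1+\rho|x-\rho e_1|)^{n+1}} .
\]
Thus $\|T^*f_\rho\|_{\Lg}\lesssim1$. This does not affect the main theorem of \cite{Portal}, on the equivalence of the maximal and quadratic norms.
\end{remark}

\section{Atoms with vanishing moments}\label{sec:moments}

If $a$ is an $N$-atom, $\gamma a$ is a bounded multiple of an atom of $H^1$. So only the weight condition needs to be examined. For $g\in L^2$ with compact support and integral zero, set
\[
I_k(g)=\|\jp x^kA^{-k/2}g\|_1,\qquad A^{-k/2}g=\frac1{\Gamma(k/2)}\int_0^\infty t^{k/2-1}T_tg\dd t .
\]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:hardy},
\begin{equation}\label{eq:reduction}
1+\|R_ka\|_{\Lg}\approx1+\|a\|_{Y^k}\approx1+I_k(\gamma a).
\end{equation}

\subsection{Upper and lower estimates}

\begin{lemma}\label{lem:upper}
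Let $g$ be supported in an admissible ball $B(c,r)$ and have vanishing moments up to order $N$. If $N\ge k$, then $I_k(g)\lesssim\|g\|_1$. If $N=k-1$, then $I_k(g)\lesssim(r\jp c)^k\log(e/r)\|g\|_1$.
\end{lemma}

\begin{proof}
Subtract from $K_t(x,\cdot)$ its Taylor polynomial of degree $N$ at $c$. By \eqref{eq:kernel},
\[
\|\jp x^kT_tg\|_1\lesssim\jp c^k\min\Big(1,\frac{r^2}{e^{2t}-1}\Big)^{(N+1)/2}\|g\|_1 .
\]
Integrate against $t^{k/2-1}$ and use $r\jp c\lesssim1$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $n\ge2$ and $\rho$ is large, then $I_k(\rho^{-k}\partial_2^k\beta_\rho)\gtrsim\log\rho$.
\end{lemma}

\begin{proof}
Let $g=\rho^{-k}\partial_2^k\beta_\rho$, $w=A^{-k/2}g$ and $x=(x_1,x')$. Since $K_t$ and $g$ are tensor products,
\begin{equation}\label{eq:fourier}
\int T_tg(x_1,x')e^{-i\xi x_2}\dd x'=i^k(e^{-t}\xi/\rho)^k\,e^{-\sigma_t\xi^2/4}\,\widehat{\beta_0}(e^{-t}\xi/\rho)\,p_t(x_1).
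\end{equation}
Here $p_t$ is the probability density of $e^{-t}Y+Z$, where $|Y-\rho|\le1/\rho$ and $Z$ is a centred Gaussian variable of variance $\sigma_t/2\le t$. On $[-1,1]$ we have $\widehat{\beta_0}\ge\cos1$. So for $0<\xi\le\rho$ the right side of \eqref{eq:fourier} is $i^k$ times a positive number, for every $t$.

Let $s=32^{-l}$ with $l\ge1$ and $s\ge256/\rho^2$, and let $J_s=\{x_1:\rho s/4\le\rho-x_1\le4\rho s\}$. For $t\in[s,2s]$,
\[
\rho s/2\le\rho-e^{-t}\rho\le2\rho s,\qquad1/\rho\le\rho s/8,\qquad\mathbb P(|Z|>\rho s/8)\le1/2 .
\]
Hence $\int_{J_s}p_t\ge1/2$. Take $\xi=s^{-1/2}$ in \eqref{eq:fourier} and use positivity to discard all other $t$. We get
\[
\int_{J_s}\int|w|\dd x'\dd x_1\gtrsim\rho^{-k}s^{-k/2}\int_s^{2s}t^{k/2-1}\dd t\approx\rho^{-k}.
\]
The intervals $J_s$ are disjoint and contained in $[\rho/2,\rho]$, and their number is $\approx\log\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moments}}
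\begin{proof}
\textbf{1.} Let $n\ge2$. If $N\ge k$, then \eqref{eq:reduction} and Lemma~\ref{lem:upper} show that $N$-atoms are bounded in $Y^k(\gamma)$. So $H^1_N(\gamma)$ embeds continuously in $Y^k(\gamma)$. If $N<k$, the functions $\rho^{-k}\partial_2^k\beta_\rho/\gamma$ are bounded multiples of $N$-atoms, and Lemma~\ref{lem:lower} shows that $R_k$ is unbounded.

\textbf{2.} Let $n=1$ and $m=N+1$. If $2m<k$, then $a=\rho^{-m}\beta_\rho^{(m)}/\gamma$ is a bounded multiple of an $N$-atom, and $|\int aH_k\dd\gamma|\approx\rho^{k-2m}$ for large $\rho$. By \eqref{eq:hermite} and \eqref{eq:reduction}, $R_k$ is unbounded.

Suppose that $2m\ge k$, and let $a$ be an $N$-atom with ball $B(c,r)$. Put $\partial^*=-\gamma^{-1}\partial\gamma$. Integrating $\gamma a$ $m$ times, we write $a=(\partial^*)^mv$, where $v$ is supported in $\bar B(c,r)$ and $\|v\|_{\Lg}\lesssim r^m$. Since $\partial^*H_q=H_{q+1}$ and $\partial H_q=2qH_{q-1}$,
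\[
\partial^m\Ls^{-m}a=2^m\prod_{i=1}^m\big(I-(m-i)(\Ls+m)^{-1}\big)v .
\]
The semigroup is uniformly bounded on $L^1(\jp x^m\gamma)$, so $(\Ls+m)^{-1}$ is bounded there. Thus $\|\jp x^m\partial^m\Ls^{-m}a\|_{\Lg}\lesssim(r\jp c)^m\lesssim1$. Lemma~\ref{lem:hardy}, with $2m$ in place of $k$, gives $I_{2m}(\gamma a)\lesssim1$. By \eqref{eq:reduction} and Proposition~\ref{prop:nested}, $\|a\|_{Y^k}\lesssim\|a\|_{Y^{2m}}\lesssim1$.

\textbf{3.} We prove \eqref{eq:exact}. By Step 2 we may assume $n\ge2$. Treating real and imaginary parts separately, we may also assume that $a$ is real. Let $g=\gamma a$ and $\mu=\int y\,g(y)\dd y$, so that $|\mu|\lesssim\ad(c)$. For bounded $|c|$, both sides are $\approx1$ by Lemma~\ref{lem:upper}. Otherwise, rotate so that $c=\rho e_1$ and $\mu=\mu_1e_1+\mu_2e_2$.

The function $g+\mu\cdot\nabla\beta_\rho$ is supported in $\bar B(c,1/\rho)$, has $L^1$ norm $\lesssim1$, and has vanishing moments up to order $1$. By Lemma~\ref{lem:upper}, $I_1(g+\mu\cdot\nabla\beta_\rho)\lesssim1$. Next,
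\[
\rho\,\partial_1\beta_\rho=-A\beta_\rho-\tfrac12\Delta\beta_\rho-\dv\big((x-c)\beta_\rho\big).
\]
By \eqref{eq:interp}, $I_1(A\beta_\rho)=\|\jp xA^{1/2}\beta_\rho\|_1\lesssim\rho^2$. The other two terms have $L^1$ norm $\lesssim\rho^2$ and, since $\beta$ is even, vanishing moments up to order $1$. Hence $I_1(\mu_1\partial_1\beta_\rho)\lesssim|\mu_1|\rho\lesssim1$, and
\[
I_1(g)=|\mu_2|\,I_1(\partial_2\beta_\rho)+O(1).
\]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, $I_1(\partial_2\beta_\rho)\approx\rho\log\rho$. Since $\rho|\mu_2|=|c\wedge\mu|$, \eqref{eq:exact} follows from \eqref{eq:reduction}.
\end{proof}

\section{Decompositions with compact supports}\label{sec:local}

For the negative part of Theorem~\ref{thm:local}, we construct functionals that are bounded on all functions with small support but large on some $Y^1$-atom. For the positive part, we cut off the tail of an atom. Each part needs one lemma.

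\begin{lemma}\label{lem:dual}
Let $\Theta\in C_c^\infty$ and $\delta>0$ satisfy $|\Theta|\le\delta\jp x$, $|\Ls\Theta|\le\delta^{-1}\jp x$ and $|\int\Theta\dd\gamma|\le1$. Then $|\int f\Theta\dd\gamma|\lesssim\|f\|_{H^1_R}$, uniformly in $\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:interp}, $|\Ls^{1/2}\Theta|\lesssim\jp x$. Now apply \eqref{eq:weak} to $\Pi_0f$ and use Lemma~\ref{lem:hardy}.
\end{proof}

\begin{lemma}\label{lem:cube}
If $\supp h\subseteq\bar B(z,1)$ and $|\gamma h|\le1$, then $\|h\|_{H^1_R}\lesssim\jp z$.
\end{lemma}

\begin{proof}
With $\mu=\int h\dd\gamma$, we have
\[
\gamma\Pi_0h=\big(\gamma h-\mu\beta(\cdot-z)\big)+\mu\big(\beta(\cdot-z)-\beta\big)+\mu(\beta-\gamma).
\]
The first and last terms have $H^1$ norm $\lesssim1$. The second has $H^1$ norm $\lesssim|z|\,\|\nabla\beta\|_{H^1}$. Moreover,
\[
\|\jp x(K_t(\cdot,y)-\gamma)\|_1\lesssim e^{-t}\jp y .
\]
This follows from \eqref{eq:kernel} if $e^{-t}\jp y\ge1/2$, and from the mean value theorem otherwise, since $\gamma=G_1$. Integrating against $t^{-1/2}$ gives $\|\jp x\Ls^{-1/2}h\|_{\Lg}\lesssim\jp z$, and Theorem~\ref{thm:main} applies.
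\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
\textbf{1.} Let $\omega$ be locally bounded with $\omega(s)=o(s)$, and suppose that $H^1_R(\gamma)$ is $\omega$-localizable. Apply the open mapping theorem to the $\ell^1$ sum of the closed subspaces of functions supported in the balls $\bar B(z,\omega(|z|))$. It shows that decompositions can be chosen with $\sum_i\|f_i\|_{H^1_R}\le C_\omega\|f\|_{H^1_R}$.

Fix $0<\eps\le1/256$. Choose $\rho$ so large that $\eps\rho^2\ge n$ and that, with $c=\rho e_1$, every ball $\bar B(z,\omega(|z|))$ meeting $B(c,\rho/8)$ has radius at most $\eps\rho$. Fix $\psi\in C_c^\infty(B(0,2))$ with $0\le\psi\le1$ and $\psi=1$ on $\bar B(0,1)$, and put
\[
\Phi(x)=\rho\,\psi\Big(\frac{x-c}{\sqrt\eps\rho}\Big).
\]
The implicit constants in this step do not depend on $\eps$ or $\rho$.

Suppose that the ball $\bar B(c_i,\omega(|c_i|))$ containing $\supp f_i$ meets $\supp\Phi\subseteq B(c,\rho/8)$. Then $B(c_i,2\eps\rho)\subseteq B(c,\rho/4)$, and on $\supp f_i$ we have $\Phi=\Theta_1+\Theta_2$, where
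\[
\Theta_1=\Phi(c_i)\,\psi\Big(\frac{4(x-c)}\rho\Big),\qquad\Theta_2=\big(\Phi-\Phi(c_i)\big)\,\psi\Big(\frac{x-c_i}{\eps\rho}\Big).
\]
Both are supported in $B(c,\rho/2)$, where $\jp x\approx\rho$, and $\rho\,\gamma(B(c,\rho/2))\lesssim1$. Clearly $|\Theta_1|+|\Ls\Theta_1|\lesssim\rho$. Also
\[
|\Theta_2|\lesssim\eps^{1/2}\rho,\qquad|\nabla\Theta_2|\lesssim\eps^{-1/2},\qquad|\nabla^2\Theta_2|\lesssim\eps^{-3/2}\rho^{-1}\le\eps^{-1/2}\rho,
\]
so $|\Ls\Theta_2|\lesssim\eps^{-1/2}\rho$. Lemma~\ref{lem:dual}, with $\delta=1$ and $\delta=\eps^{1/2}$, gives $|\int f_i\Phi\dd\gamma|\lesssim\|f_i\|_{H^1_R}$. Summing,
\begin{equation}\label{eq:false}
\Big|\int f\Phi\dd\gamma\Big|\lesssim C_\omega\|f\|_{H^1_R}\qquad\forall f\in H^1_R(\gamma).
\end{equation}

Take $f=\Ls^{1/2}(\rho^{-1}\beta_\rho/\gamma)$, which has norm $\lesssim1$. For $y\in\supp\beta_\rho$ we have $\Phi(y)=\rho=\max\Phi$, so $\Phi(y)-e^{-t\Ls}\Phi(y)\ge0$ for all $t$. If $t\ge8\sqrt\eps$, then
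\[
|e^{-t}y-c|\ge(1-e^{-t})\rho-1/\rho\ge3\sqrt\eps\rho .
\]
By Chebyshev's inequality, $K_t(\cdot,y)$ then has mass at most $1/2$ on $B(c,2\sqrt\eps\rho)$, and so $e^{-t\Ls}\Phi(y)\le\rho/2$. By \eqref{eq:sqrt},
\[
\int f\Phi\dd\gamma=\rho^{-1}\int\beta_\rho\,\Ls^{1/2}\Phi\dd y\gtrsim\int_{8\sqrt\eps}^\infty t^{-3/2}\dd t\approx\eps^{-1/4}.
\]
For small $\eps$ this contradicts \eqref{eq:false}.

\textbf{2.} Let $\omega(s)=2+\eps s$, where we may assume $\eps\le1$. Constants may now depend on $\eps$. Partition $\R^n$ into congruent cubes $Q$ of diameter $1$ and centre $z_Q$. By Lemma~\ref{lem:cube}, $1=\sum_Q1_Q$ is a decomposition of the required kind. By Theorem~\ref{thm:main}, it suffices to decompose $Y^1$-atoms with uniform bounds.

Let $a=\Ls^{1/2}(w/\gamma)$, where $w$ is an admissible block with ball $B=B(c,r)$, and let $B^*=B(c,2+\eps|c|)$. If $x\notin B^*$ and $y\in B$, then $|x-y|\ge\max(1,\eps|y|)$. So $|x-e^{-t}y|\ge|x-y|/2$ for $t\le\eps/2$. By \eqref{eq:sqrt}, for $x\notin B^*$
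\[
|\gamma a(x)|\lesssim\int\Big(e^{-|x-y|^2/8}+\int_{\eps/2}^\infty e^{-|x-e^{-t}y|^2}\frac{\mathrm dt}{t^{3/2}}\Big)|w(y)|\dd y .
\]
By Lemma~\ref{lem:cube},
\[
\sum_Q\|a1_{Q\setminus B^*}\|_{H^1_R}\lesssim\sum_Q\jp{z_Q}\sup_{Q\setminus B^*}|\gamma a|\lesssim\jp c\|w\|_1\lesssim1 .
\]
By subtraction, $\|a1_{B^*}\|_{H^1_R}\lesssim1$ as well. Thus $a=a1_{B^*}+\sum_Qa1_{Q\setminus B^*}$ is the required decomposition.
\end{proof}

In particular, no atomic subspace of $\Lg$ whose atoms are supported in admissible balls can equal $Y^1(\gamma)$, whatever size and cancellation conditions are imposed. Otherwise its atoms would be bounded in $H^1_R(\gamma)$ by the closed graph theorem. Since $1=\sum_Q1_Q$, the space $H^1_R(\gamma)$ would then be $\omega$-localizable with $\omega\equiv1$.

\end{document}
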